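\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{A short resolution of two coagulation equations\\ with limited aggregations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\e{{\rm e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
Bertoin solved two variants of Smoluchowski's coagulation equations in which particles carry arms that are used up when they merge. We give a short self-contained proof of his two theorems, covering existence, uniqueness, the explicit formulas and the value of the critical time. The convolution powers of a solution satisfy a triangular linear system, from which the formulas can be read off. The law of large numbers then gives the total concentration and the number of arms, and uniqueness reduces to the sign of one derivative. No partial differential equation and no inversion formula is needed.
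\vskip 2mm
\noindent{\bf Keywords:} Coagulation equations, convolution powers, law of large numbers, gelation.

\noindent{\bf A.M.S. Classification.} Primary: 34A34; Secondary: 82C23, 82D60.
\end{abstract}

\section{Introduction}

In Smoluchowski's model \cite{Smol}, particles with sizes $m$ and $m'$ merge at a rate $\kappa(m,m')$, and their concentrations obey the equations
$$\dot c_t(m)=\frac12\sum_{m'=1}^{m-1}\kappa(m',m-m')c_t(m')c_t(m-m')-c_t(m)\sum_{m'\geq1}\kappa(m,m')c_t(m')\,,$$
where the dot stands for the derivative in time. Closed formulas are available for a few kernels, notably $1$, $m+m'$ and $mm'$; see the survey by Aldous \cite{Aldous}.

Bertoin \cite{B} found two further solvable systems, in which a particle has a size $m$ and also a number $a$ of {\it arms}. In the {\it oriented} model, an arm of one particle seizes another particle, so that each coagulation costs one arm. In the {\it symmetric} model, a bond is made of two arms, one from each side. For initial states made of monomers, Theorems 1 and 2 of \cite{B} assert that these systems have unique solutions and give them explicitly. The first solution is global. The second is given up to a critical time, which is also computed.

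The proof in \cite{B}, summarized for the symmetric model in \cite{B12}, has four steps. One computes the first moments of an arbitrary solution by truncation, derives a quasi-linear PDE for a generating function, solves it along characteristics, and expands the resulting implicit function by Lagrange inversion. Generating functions and characteristics are also the tools of Normand \cite{N}, who treats arms of two genders, and of Normand and Zambotti \cite{NZ}, who prove well-posedness beyond the critical time. Bertoin and Sidoravicius \cite{BS} and Merle and Normand \cite{MN} explain the limiting concentrations by means of large random graphs. Our aim here is a more direct proof of the two theorems of \cite{B}.

Section 2 deals with the oriented model. After setting the notation in Section 2.1, we regard the loss rates as given functions of time, and observe in Section 2.2 that the equation becomes linear when it is written for all the convolution powers of the solution at once. This yields a formula for every power. In Section 2.3 we sum that formula over the powers and obtain the two moments that enter the loss rates. A monotonicity argument then shows that these rates are forced, and the first theorem follows in Section 2.4. Section 3 deals with the symmetric model, to which the same three lemmas apply unchanged. The critical time appears there as the pole of one of the two moments.

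Several ingredients have classical ancestors. Solving size by size when the loss rate is known goes back to McLeod \cite{McL}; see also Kokholm \cite{K} for a short uniqueness proof with the multiplicative kernel. Our linear system is the coefficientwise form of the identities $\partial_t(g^k/k)=\partial_x(g^{k+1}/(k+1))$ for solutions of $\partial_tg=g\,\partial_xg$, which underlie Laplace's proof of Lagrange's series. Formula \eqref{walk} below is a version of the formula of Dwass \cite{D} for the total progeny of a branching process, and summing it over the number of ancestors is familiar from the ballot theorem (see Chapter 6 of \cite{P}). The independent marking of arms appears in \cite{MN}, and the reduction in Section 3.1 is taken from \cite{B}. None of these results is assumed. Besides scalar differential equations, we use only the law of large numbers in $L^1$ and Abel's theorem, in the form
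\begin{equation}\label{abel}
\lim_{m\to\infty}v_m=v\quad\Longrightarrow\quad\lim_{z\uparrow1}\,(1-z)\sum_{m\geq1}v_mz^m=v\,.
\end{equation}

\section{The oriented model}

\subsection{Setting}

Let $\N=\{0,1,\ldots\}$ and $\N^*=\{1,2,\ldots\}$. For arrays $f,g$ indexed by $(a,m)\in\N\times\N^*$, we write $\langle f,g\rangle=\sum_{a,m}f(a,m)g(a,m)$ and
$$(f*g)(a,m)=\sum_{a'=0}^{a}\sum_{m'=1}^{m-1}f(a',m')g(a-a',m-m')\,,\qquad \partial f(a,m)=(a+1)f(a+1,m)\,.$$
The letters $a$ and $m$ also denote the coordinate functions. Since $a=a'+(a-a')$, multiplication by $a$ and the operator $\partial$ both obey Leibniz's rule:
\begin{equation}\label{leibniz}
a(f*g)=(af)*g+f*(ag)\,,\qquad \partial(f*g)=\partial f*g+f*\partial g\,.
\end{equation}
Note that the convolution power $f^{*k}(a,m)$ vanishes for $k>m$.

In the oriented model, particles $(a,m)$ and $(a',m')$ merge into $(a+a'-1,m+m')$ at rate $a+a'$. Particles $(a,m)$ are thus created at rate $\frac12(a+1)(c_t*c_t)(a+1,m)=(c_t*\partial c_t)(a,m)$, and the system (Equation (6) of \cite{B}) reads
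\begin{equation}\label{oriented}
\dot c_t=c_t*\partial c_t-(aC_t+A_t)\,c_t\,,\qquad C_t:=\langle c_t,1\rangle\,,\quad A_t:=\langle c_t,a\rangle\,.
\end{equation}
Throughout this section, $\mu$ is a probability measure on $\N$ with finite mean $M$, and
\begin{equation}\label{init}
c_0(a,m)={\bf 1}_{\{m=1\}}\mu(a)\,.
\end{equation}

A {\it solution} on $[0,t_0)$, where $0<t_0\leq\infty$, is a family of nonnegative, locally absolutely continuous functions $t\mapsto c_t(a,m)$ that satisfy the equations for almost every $t$, the series in the loss term (here $C_t$ and $A_t$) being locally integrable in $t$. The solutions we construct are smooth and satisfy the equations at every time.

\medskip\noindent{\bf Remark 1.} This class contains every nonnegative differentiable family that solves \eqref{oriented} and \eqref{init} with $C_t$ and $A_t$ merely finite. Indeed, $\ell=a+2m-1$ is additive under coagulation, so the finitely supported function $f=\ell\,{\bf 1}_{\{\ell\leq n\}}$ is subadditive, and \eqref{oriented} gives
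$$\frac{\rm d}{{\rm d}t}\langle c_t,f\rangle=\frac12\sum\big(f(a+a'-1,m+m')-f(a,m)-f(a',m')\big)(a+a')c_t(a,m)c_t(a',m')\leq0\,.$$
Letting $n\to\infty$, we get $A_t+C_t\leq\langle c_t,\ell\rangle\leq\langle c_0,\ell\rangle=M+1$. In particular each $c_t(a,m)$ is locally Lipschitz in $t$.

\subsection{A linear system for the convolution powers}

Let $p$ and $q$ be nonnegative locally integrable functions on $[0,t_0)$. We first study
\begin{equation}\label{frozen}
\dot c_t=c_t*\partial c_t-(ap_t+q_t)\,c_t\,,
\end{equation}
and to this end we set
\begin{equation}\label{xyt}
x_t=\exp\Big(-\int_0^tp_r\,{\rm d}r\Big)\,,\qquad y_t=\exp\Big(-\int_0^tq_r\,{\rm d}r\Big)\,,\qquad \tau_t=\int_0^tx_ry_r\,{\rm d}r\,.
\end{equation}
For $x,\tau\geq0$ we also define, with the convention $0^0=1$,
$$w_{x,\tau}(a,m)=\frac1m\binom{a+m-1}{a}\mu^{*m}(a+m-1)\,x^a\tau^{m-1}\,.$$

\begin{lemma}\label{L1}
The system \eqref{frozen} with initial condition \eqref{init} has a unique solution, namely $c_t=y_t\,w_{x_t,\tau_t}$. More generally, for $1\leq k\leq m$,
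\begin{equation}\label{powers}
\frac1k\,c_t^{*k}(a,m)=\frac1m\binom{a+m-k}{a}\mu^{*m}(a+m-k)\,x_t^a\,y_t^k\,\tau_t^{m-k}\,.
\end{equation}
\end{lemma}

\proof The term $(c_t*\partial c_t)(a,m)$ is a finite sum that involves only sizes smaller than $m$. By induction on $m$, each $c_t(a,m)$ is therefore determined by a scalar linear equation, which gives existence and uniqueness.

Put $u_k=c_t^{*k}/k$. Convolving \eqref{frozen} with $c_t^{*(k-1)}$ (if $k\geq 2$) and using \eqref{leibniz}, we get
\begin{equation}\label{linear}
\dot u_k=\partial u_{k+1}-(ap_t+kq_t)\,u_k\,,\qquad k\geq1\,.
\end{equation}
Let $v_k(a,m)$ be the right-hand side of \eqref{powers} for $k\leq m$, and $0$ for $k>m$. These arrays also solve \eqref{linear}. Indeed, differentiating $x_t^ay_t^k$ produces the last term, and since $\dot\tau_t=x_ty_t$, differentiating $\tau_t^{m-k}$ produces $\partial v_{k+1}$, by the identity
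$$(m-k)\binom{a+m-k}{a}=(a+1)\binom{a+m-k}{a+1}\,.$$
At time $0$, both $u_k(a,m)$ and $v_k(a,m)$ equal ${\bf 1}_{\{k=m\}}\mu^{*m}(a)/m$, and both vanish at all times if $k>m$. For fixed $m$, downward induction on $k$ in \eqref{linear} gives $u_k(\cdot,m)=v_k(\cdot,m)$. \QED

\subsection{Two moments}

We now compute the sums needed to match $p$ and $q$ with the true loss rates. Set
$$\theta=1/\max(1,M)\,.$$

\begin{lemma}\label{L2}
For $0\leq\tau<\theta$, we have
$$\langle w_{1-\tau,\tau},1\rangle=1\qquad\hbox{and}\qquad\langle w_{1-\tau,\tau},a\rangle=\frac{M(1-\tau)}{1-M\tau}\,.$$
\end{lemma}

\proof Write $w=w_{1-\tau,\tau}$. Take a sequence of monomers whose numbers of arms are independent with law $\mu$, and mark each arm independently with probability $\tau$. Let $S_m$ and $R_m$ be the numbers of marked and of unmarked arms among the first $m$ monomers. For $p\equiv1$ and $q\equiv0$ we have $x_t=1-\tau_t=\e^{-t}$ and $y_t=1$, so \eqref{powers} says that
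\begin{equation}\label{walk}
w^{*k}(a,m)=\frac km\,\P(R_m=a,\,S_m=m-k)\,,\qquad k\geq1\,.
\end{equation}
For $0<z<1$, set $\phi=\langle w,z^m\rangle>0$ and $\psi=\langle w,az^m\rangle$. Then $\langle w^{*k},z^m\rangle=\phi^k$ and $\langle w^{*k},az^m\rangle=k\psi\phi^{k-1}$. All terms being nonnegative, we may sum over $k$ to get
$$\sum_{k\geq1}\phi^k=\sum_{m\geq1}z^m\,\E\Big[1-\frac{S_m}m\,;\,S_m<m\Big]\,,\qquad
\psi\sum_{k\geq1}\phi^{k-1}=\sum_{m\geq1}z^m\,\E\Big[\frac{R_m}m\,;\,S_m<m\Big]\,.$$
By the law of large numbers, $S_m/m\to M\tau<1$ and $R_m/m\to M(1-\tau)$ in $L^1$. The two expectations thus tend to $1-M\tau$ and $M(1-\tau)$. In particular the series converge, so $\phi<1$, and \eqref{abel} gives, as $z\uparrow1$,
$$\frac{(1-z)\phi}{1-\phi}\longrightarrow1-M\tau>0\,,\qquad\frac{(1-z)\psi}{1-\phi}\longrightarrow M(1-\tau)\,.$$
The first limit forces $\phi\to1$. Dividing the second by the first, we obtain $\psi\to M(1-\tau)/(1-M\tau)$. Monotone convergence completes the proof. \QED

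The next lemma shows that the case $x=1-\tau$ is the only one that matters. As $\tau_t$ is continuous and increasing with $\tau_0=0$, the times $t<t_0$ such that $\tau_t<\theta$ form an interval $[0,t_1)$, and
\begin{equation}\label{exit}
\hbox{either}\quad t_1=t_0\quad\hbox{or}\quad\tau_{t_1}=\theta\,.
\end{equation}

\begin{lemma}\label{L3}
In the setting of Lemma \ref{L1}, suppose that $p_t=\langle c_t,1\rangle$ for almost every $t$. Then $x_t=1-\tau_t$ for all $t<t_1$.
\end{lemma}

\proof Let $\varepsilon_t=x_t-(1-\tau_t)$. Almost everywhere,
$$\dot\varepsilon_t=x_t(y_t-p_t)=x_ty_t\big(1-\langle w_{x_t,\tau_t},1\rangle\big)\,.$$
For $t<t_1$, the function $x\mapsto\langle w_{x,\tau_t},1\rangle$ is nondecreasing, and it equals $1$ at $x=1-\tau_t$ by Lemma \ref{L2}. Hence $\varepsilon_t\dot\varepsilon_t\leq0$. So $\varepsilon_t^2$ is nonincreasing on $[0,t_1)$, and $\varepsilon_0=0$. \QED

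\subsection{Explicit solutions}

We can now prove Theorem 1 of \cite{B}.

\begin{theorem}\label{T1}
Let $\mu$ be a probability measure on $\N$ with finite mean $M=1-D$. The system \eqref{oriented} with initial condition \eqref{init} has a unique solution on $[0,\infty)$.

\noindent{\rm (i)} If $D=0$, it is
$$c_t(a,m)=\frac1m\,\frac{t^{m-1}}{(1+t)^{a+m}}\binom{a+m-1}{a}\mu^{*m}(a+m-1)\,.$$

\noindent{\rm (ii)} If $D\neq0$, it is
$$c_t(a,m)=\frac{\e^{Dt}D^{a+1}}m\,\frac{(\e^{Dt}-1)^{m-1}}{(\e^{Dt}-1+D)^{a+m}}\binom{a+m-1}{a}\mu^{*m}(a+m-1)\,.$$
\end{theorem}

\proof Let $s_t=\int_0^t\e^{Dr}{\rm d}r$, so that $\dot s_t=\e^{Dt}=1+Ds_t$, and put
$$\bar x_t=\frac1{1+s_t}\,,\qquad\bar y_t=\frac{\e^{Dt}}{1+s_t}\,,\qquad\bar\tau_t=\frac{s_t}{1+s_t}\,.$$
In both cases the array in the statement is $\bar c_t=\bar y_t\,w_{\bar x_t,\bar\tau_t}$. We have
\begin{equation}\label{bars}
\bar x_t=1-\bar\tau_t\,,\qquad\bar y_t=1-M\bar\tau_t\,,\qquad\dot{\bar\tau}_t=\bar x_t\bar y_t\,,
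\end{equation}
and $\bar\tau_t<\theta$ for all $t$, because $\bar x_t$ and $\bar y_t$ are positive.

{\it Existence.} Take $p=\bar y$ and $q=M\bar x$. By \eqref{bars}, $\dot{\bar x}=-p\bar x$ and $\dot{\bar y}=-q\bar y$, so the functions \eqref{xyt} are $\bar x,\bar y,\bar\tau$. By Lemma \ref{L1}, $\bar c$ solves \eqref{frozen}. By Lemma \ref{L2}, $\langle\bar c_t,1\rangle=\bar y_t=p_t$ and $\langle\bar c_t,a\rangle=M\bar x_t=q_t$. Thus $\bar c$ solves \eqref{oriented}.

{\it Uniqueness.} A solution $c$ on $[0,t_0)$ solves \eqref{frozen} with $p=C$ and $q=A$, so $c_t=y_t\,w_{x_t,\tau_t}$. On $[0,t_1)$, Lemma \ref{L3} gives $x=1-\tau$, and then Lemma \ref{L2} gives
$$-\frac{\dot y}y=A=\frac{Mxy}{1-M\tau}=\frac{M\dot\tau}{1-M\tau}\,,$$
whence $y=1-M\tau$. So $\tau$ and $\bar\tau$ both solve $\dot\tau=(1-\tau)(1-M\tau)$ with initial value $0$. Therefore $\tau=\bar\tau$ and $c=\bar c$ on $[0,t_1)$. Since $\bar\tau$ never reaches $\theta$, \eqref{exit} shows that $t_1=t_0$. \QED

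\section{The symmetric model}

\subsection{Setting and reduction}

Particles $(a,m)$ and $(a',m')$ now merge into $(a+a'-2,m+m')$ at rate $aa'$. In our notation, the symmetric system of \cite{B} is
\begin{equation}\label{symmetric}
\dot c_t=\frac12\,\partial c_t*\partial c_t-aA_t\,c_t\,,\qquad A_t:=\langle c_t,a\rangle\,.
\end{equation}
Solutions are understood as in Section 2.1. Remark 1 carries over with $\ell=a+2m-2$ and $f=\ell\,{\bf 1}_{\{a\geq1,\,\ell\leq n\}}$, and yields $A_t\leq A_0$ for the initial condition \eqref{init}.

The equations with $a\geq1$ do not involve the particles without arms. We write them in terms of $b_t=\partial c_t$, which determines $c_t(a,m)=b_t(a-1,m)/a$ for $a\geq1$. Applying $\partial$ to \eqref{symmetric}, we see that they are equivalent to
\begin{equation}\label{reduced}
\dot b_t=b_t*\partial b_t-(a+1)A_t\,b_t\,,\qquad A_t=\langle b_t,1\rangle\,.
\end{equation}
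This is \eqref{frozen} with $p_t=q_t=\langle b_t,1\rangle$.

In this section, $\mu$ is a measure on $\N$ with $\sum_aa\mu(a)=1$ and $\sum_aa^2\mu(a)<\infty$; its total mass is arbitrary. Then $\nu(a)=(a+1)\mu(a+1)$ is a probability measure on $\N$, and \eqref{init} becomes $b_0(a,m)={\bf 1}_{\{m=1\}}\nu(a)$. We shall use Lemmas \ref{L1}--\ref{L3}, and the notation $w$, $M$ and $\theta$, with $\nu$ in place of $\mu$. Thus $M=\sum_aa(a-1)\mu(a)$, and we set
$$T=\infty\quad\hbox{if }M\leq1\,,\qquad T=\frac1{M-1}\quad\hbox{if }M>1\,.$$
The point of this definition is that
\begin{equation}\label{critical}
t<T\quad\Longleftrightarrow\quad\frac t{1+t}<\theta\,.
\end{equation}
Finally, the critical time of a solution is $\Gamma_\infty=\sup_{r>0}\Gamma_r$, where $\Gamma_r=\inf\{t:\langle c_t,a^2\rangle\geq r\}$ and $\inf\emptyset=\infty$.

\subsection{Explicit solutions and an example}

Here is Theorem 2 of \cite{B}. We stress that uniqueness requires no hypothesis on the second moment of the solution at positive times.

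\begin{theorem}\label{T2}
The system \eqref{symmetric} for $a,m\geq1$, with initial condition \eqref{init}, has a unique solution on $[0,T)$. It is
$$c_t(a,m)=\frac{(a+m-2)!}{a!\,m!}\,\frac{t^{m-1}}{(1+t)^{a+m-1}}\,\nu^{*m}(a+m-2)\,,$$
and its critical time is $\Gamma_\infty=T$.
\end{theorem}

\proof Put $\bar x_t=1/(1+t)$ and $\bar\tau_t=t/(1+t)=1-\bar x_t$. The formula in the statement amounts to $\partial c_t=\bar b_t$, where $\bar b_t=\bar x_t\,w_{\bar x_t,\bar\tau_t}$.

{\it Existence.} For $p=q=\bar x$, the functions \eqref{xyt} are $\bar x,\bar x,\bar\tau$, so $\bar b$ solves \eqref{frozen} by Lemma \ref{L1}. For $t<T$, \eqref{critical} and Lemma \ref{L2} give $\langle\bar b_t,1\rangle=\bar x_t$. Thus $\bar b$ solves \eqref{reduced} on $[0,T)$.

{\it Uniqueness.} Let $b$ solve \eqref{reduced} on $[0,t_0)$, with $t_0\leq T$. Lemma \ref{L1} applies with $p=q=A$, so $y=x$ and $b_t=x_t\,w_{x_t,\tau_t}$. On $[0,t_1)$, Lemma \ref{L3} gives $x=1-\tau$, hence $\dot\tau=(1-\tau)^2$. Therefore $\tau=\bar\tau$ and $b=\bar b$ on $[0,t_1)$. By \eqref{exit} and \eqref{critical}, $t_1=t_0$.

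{\it Critical time.} For $t<T$, Lemma \ref{L2} gives
$$\langle c_t,a^2\rangle=\langle\bar b_t,a+1\rangle=\frac1{1+t}\Big(1+\frac M{1+t-Mt}\Big)\,.$$
This function is continuous on $[0,T)$. It is bounded if $T=\infty$, and it tends to infinity as $t\uparrow T$ if $T<\infty$. In both cases $\Gamma_\infty=T$. \QED

The particles without arms are given by the case $k=2$ of \eqref{powers}. This recovers the formula in Corollary 2 of \cite{B}, without the assumption $\nu(0)>0$ made there.

\begin{corollary}
For $m\geq2$ and $t<T$,
$$c_t(0,m)=\frac{\nu^{*m}(m-2)}{m(m-1)}\Big(\frac t{1+t}\Big)^{m-1}\,.$$
\end{corollary}

\proof By \eqref{symmetric} and \eqref{powers},
$$\dot c_t(0,m)=\frac12\,\bar b_t^{*2}(0,m)=\frac1m\,\nu^{*m}(m-2)\,\bar\tau_t^{\,m-2}\,\bar x_t^2\,.$$
Since $\bar x_t^2=\dot{\bar\tau}_t$ and $c_0(0,m)=0$, it suffices to integrate. \QED

As an example, suppose that every monomer has $d\geq3$ arms, that is $\mu=d^{-1}\delta_d$. Then $\nu=\delta_{d-1}$ and $T=1/(d-2)$. A polymer of size $m$ has $a=(d-2)m+2$ arms, and its concentration at time $t<T$ is
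$$\frac{((d-1)m)!}{((d-2)m+2)!\;m!}\,\frac{t^{m-1}}{(1+t)^{(d-1)m+1}}\,.$$
This is the classical Flory--Stockmayer distribution, in which the marking probability $\bar\tau_t=t/(1+t)$ of Lemma \ref{L2} is the fraction of arms that have reacted.

\end{document}
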